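\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand\diff{\text{d}}
\newcommand\pd{\partial}
\newcommand\fL{\mathcal{L}}
\newcommand\ph{\hat{p}}
\newcommand\peq{p^{\text{eq}}}
\newcommand\avg[1]{\left\langle #1\right\rangle}
\newcommand\avgph[1]{\avg{#1}_{\ph}}
\newcommand\KL[2]{\mathbb{D}_{\text{KL}}(#1\,\|\,#2)}
\newcommand\err[1]{[\![#1]\!]}
\newcommand\ddt{\frac{\diff}{\diff t}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
\textbf{\LARGE On the accuracy of a structure preserving closure\\[4pt] of Langevin dynamics}\\[18pt]
\textbf{\Large Abstract}
\end{center}
\noindent
The quasi-equilibrium closure turns overdamped Langevin dynamics into a gradient flow for finitely many internal variables. We prove that this thermodynamically consistent model can also be made as accurate as desired, and we bound the number of variables needed. An exact error identity gives convergence for any complete set of observables under external driving, with a bound that is uniform in time under a logarithmic Sobolev inequality. For Fourier observables of degree $K$ on a torus, the largest Kullback--Leibler error over any interval $[0,t]$ is within a factor $1+O(K^{-2})$ of the smallest that any evolution of the same variables could achieve. Finally, we treat $n$ particles on a lattice with periodic coordinates and finite range interactions, at any temperature and over a fixed time interval. Observables of range $\ell$ reproduce the density of states, free energy, work and entropy production with an error $O(1/\ell)$ per particle, uniformly in $n$. For open chains the error from the finite range is exponentially small. A prescribed accuracy thus requires $O(n)$ internal variables, and a number independent of $n$ if the system is homogeneous.

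\begin{center}
Stochastic Thermodynamics, Internal Variables, Gradient Flow, Error Estimates
\end{center}

\section{Introduction}
Macroscopic theories of non-equilibrium behavior, such as thermodynamics with internal variables (Maugin and Muschik, 1994) and GENERIC (Grmela and \"Ottinger, 1997), describe an enormous number of degrees of freedom by a few state variables. A derivation of such a theory from microscopic physics has two tasks. The reduced equations must respect the second law, and their solutions must stay close to those of the system they replace. The second task is only met in a macroscopic sense if the number of variables remains manageable as the system grows.

The framework of Stochastic Thermodynamics with Internal Variables (STIV) of Leadbetter, Purohit and Reina (2023) addresses the first task for the overdamped Langevin dynamics
\begin{equation}\label{eq:sde}
\diff x_t=-\frac1\eta\nabla e(x_t,\lambda_t)\,\diff t+\sqrt{\frac{2}{\eta\beta}}\,\diff w_t ,
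\end{equation}
with energy $e$, driving protocol $\lambda_t$, viscosity $\eta$ and inverse temperature $\beta$. Leadbetter, Purohit and Reina (2025), hereafter LPR, showed that a closure with a gradient flow structure can always be found. Their most accurate implementation uses quasi-equilibrium densities, whose structure was also studied by Gorban, Karlin and Zinovyev (2004). LPR proved that such densities approximate any fixed continuous density, and observed numerically that the dynamics converge in two one-particle examples.

Several rigorous results bear on the second task. Brigo and Pistone (2016) showed that an exponential family closure is optimal in Kullback--Leibler (KL) divergence when the observables are eigenfunctions of the generator. Liu et al.\ (2020) bounded the Wasserstein error of parametric Fokker--Planck equations by a projection residual, and Braukhoff, Perugia and Stocker (2020) proved convergence of a regularized Galerkin method in entropy variables. The closest result is that of Bal et al.\ (2026). For autonomous diffusions on a torus, they prove algebraic convergence rates for a class of Fourier moment closures, including maximum entropy, together with their Euler discretization. Their theorem holds on finite time intervals, for sufficiently many modes, with constants that depend on the dimension. For many particles, Lacker (2023) analyzed the gradient flow restricted to product measures, and Khoo et al.\ (2026) bounded cluster approximations for the propagation of local observables in spin dynamics.

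In this work, we obtain three results, summarized in Table \ref{table}. The first is an error bound for arbitrary observables that involves only the true solution. The second shows that the Fourier closure is asymptotically optimal, with constant one and for all time. The third shows that the closure remains accurate in the thermodynamic limit, with no assumption of high temperature or weak coupling. We are not aware of an earlier result of any of these three kinds for this closure. The first and third rest on a variant of the relative entropy method (Yau, 1991). The longer proofs are in the appendices.

\begin{table}[h]
\footnotesize\centering
\caption{Accuracy of the quasi-equilibrium closure}\label{table}
\begin{tabular}{|c|ccc|}
\hline
 & Result 1 & Result 2 & Result 3\\ \hline
State space & $\mathbb{R}^n$ or $\mathbb{T}^n$ & $\mathbb{T}^n$ & $\mathbb{T}^n$, lattice interactions\\
Observables & Arbitrary & Fourier, degree $K$ & Range $\ell$, degree $K$\\
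KL error & $\le10\,\epsilon^2$, Eq.~\ref{eq:main} & $(1+O(K^{-2}))\times$ optimal & $O(n/\ell)$; chains $O(n\exp(-c\ell)+n/K)$\\
Constants independent of & $t$, $n$, observables & $t$, $K$ & $n$, $\ell$, $K$\\ \hline
\end{tabular}
\end{table}

\section{Derivation}
We rescale energy and time so that $\beta=\eta=1$, and write $e(x,t)$ for $e(x,\lambda_t)$. The state space $X$ is $\mathbb{T}^n=(\mathbb{R}/\mathbb{Z})^n$ or $\mathbb{R}^n$. In terms of the microscopic free energy $a=e+\log p$, the density of states obeys
\begin{equation}\label{eq:fp}
\pd_tp=\fL p=\nabla\cdot(p\nabla a).
\end{equation}
We assume that $e$ and $a_0=a(\cdot,0)$ are smooth. On $\mathbb{R}^n$ we also assume, on bounded time intervals, that $e\ge c|x|^2-C$, that the $x$-derivatives of $e$ of each order $\ge2$ are bounded, and that those of $\pd_te$ and $a_0$ of each order $\ge1$ are bounded. A particle pulled through a periodic landscape by a harmonic trap is an example. On $\mathbb{T}^n$ we call the driving \emph{bounded} if every derivative of $e$ is bounded on $X\times[0,\infty)$.

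Let $\phi_1,\dots,\phi_N$ be smooth observables with bounded gradients, such that $1,\phi_1,\dots,\phi_N$ are linearly independent, and let $V$ be the span of these $N+1$ functions. We assume that no non-constant element of $V$ attains its maximum on a set of positive measure. This is automatic for analytic observables. The quasi-equilibrium density is
\[
\ph=\exp(-e+\alpha\cdot\phi-f(\alpha,t)),\qquad\text{so that}\qquad \hat a\equiv e+\log\ph\in V .
\]
The dynamical equations of LPR, including their driving term, are equivalent to
\begin{equation}\label{eq:closure}
\int v\,\pd_t\ph\,\diff x=-\avgph{\nabla\hat a\cdot\nabla v}=\avgph{\fL^\dagger v}\qquad\text{for all }v\in V,
\end{equation}
where $\avg{g}_\mu=\int g\mu\,\diff x$ and $\fL^\dagger=\Delta-\nabla e\cdot\nabla$. We always start from the true averages, $\avg{\phi}_{\ph_0}=\avg{\phi}_{p_0}$. Appendix A shows that this problem has a unique solution for all time, and provides the bounds that justify the integrations by parts below.

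The non-equilibrium free energy, the work and the total entropy produced are
\[
A=\avg{a}_p,\qquad W=\int_0^t\avg{\pd_te}_p\diff s,\qquad \Sigma=\int_0^t\avg{|\nabla a|^2}_p\diff s .
\]
Replacing $(p,a)$ by $(\ph,\hat a)$ defines $\hat A,\hat W,\hat\Sigma$. We write $D=\KL{\ph}{p}=\avgph{\log(\ph/p)}$, and $\err{g}=\avgph{g}-\avg{g}_p$ for the error in an average. Both models satisfy the balance $\Sigma=W-A(t)+A(0)$, so $\hat\Sigma-\Sigma$ is controlled by
\begin{equation}\label{eq:thermo}
\hat A-A=D+\err{a},\qquad \hat W-W=\int_0^t\err{\pd_te}\,\diff s .
\end{equation}

\subsection{An exact identity for the error}
Let $v(t)$ be any $C^1$ curve in $V$. For a density $\mu$, put $a_\mu=e+\log\mu$ and define the tilted free energy $F_v(\mu)=\avg{a_\mu-v}_\mu$. Since $\hat a-v\in V$, it is an admissible test function in Eq.~\ref{eq:closure}. The closure and the true solution therefore obey the same balance,
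\begin{equation}\label{eq:balance}
\ddt F_v(\mu)=-\avg{\nabla a_\mu\cdot\nabla(a_\mu-v)}_\mu+\avg{\pd_t(e-v)}_\mu,\qquad \mu=p\text{ or }\ph .
\end{equation}
Matching of the initial averages gives
\begin{equation}\label{eq:init}
F_v(p_0)-F_v(\ph_0)=\KL{p_0}{\ph_0}\ge0 .
\end{equation}

Now let $p'$ solve the Fokker--Planck equation for some energy $e'$. We take $e'\neq e$ only in Appendix D. Set
\[
a'=e+\log p',\qquad r=a'-v,\qquad\theta=\log(\ph/p'),
\]
so that $F_v(\ph)=\KL{\ph}{p'}+\avgph{r}$. Integration by parts gives
\[
\avgph{\pd_t\log p'}=\int\exp(\theta)\,\pd_tp'\,\diff x=-\avgph{\nabla\theta\cdot\nabla(a'-e+e')}.
\]
Inserting this, $\hat a=\theta+a'$, and $\pd_t(e-v)=\pd_tr-\pd_t\log p'$ into Eq.~\ref{eq:balance}, we find
\begin{equation}\label{eq:compare}
\ddt F_v(\ph)=-\avgph{|\nabla\theta|^2+\nabla\theta\cdot\nabla(r+e-e')}+\avgph{\pd_tr-\nabla a'\cdot\nabla r}.
\end{equation}
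Take $p'=p$ and $e'=e$, and let $r^\circ=\pd_tr-\nabla a\cdot\nabla r$. The same computation for $\mu=p$ gives $\ddt F_v(p)=\avg{r^\circ}_p$. The difference $G=F_v(\ph)-F_v(p)=D+\err{r}$ thus satisfies
\begin{equation}\label{eq:identity}
\ddt G=-\avgph{|\nabla\theta|^2}-\avgph{\nabla\theta\cdot\nabla r}+\err{r^\circ},\qquad G(0)\le0 .
\end{equation}
The residual $r=a-v$ measures only how well the true solution can be represented in $V$. Neither the size of $\alpha$ nor the conditioning of the closure enters. Young's inequality gives a first bound,
\begin{equation}\label{eq:linear}
D(t)\le-\err{r(t)}+\int_0^t\Big(\tfrac14\avgph{|\nabla r|^2}+\err{r^\circ}\Big)\diff s .
\end{equation}

\subsection{A bound uniform in time}
Suppose that on an interval $[0,t_f]$, possibly infinite, $p$ satisfies the logarithmic Sobolev inequality
\begin{equation}\label{eq:lsi}
2\rho\,\KL{\mu}{p}\le\avg{|\nabla\log(\mu/p)|^2}_\mu\qquad\text{for all densities }\mu .
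\end{equation}
On $\mathbb{T}^n$ with bounded driving, this holds for all time with a single $\rho>0$ (Appendix A). Let $\sigma(g)$ be the least $\sigma$ such that $\log\avg{\exp(s(g-\avg{g}_p))}_p\le s^2\sigma^2/2$ for all real $s$. Hoeffding's lemma gives $\sigma(g)\le\|g\|_\infty$, and Herbst's argument gives $\sigma(g)\le\|\nabla g\|_\infty/\sqrt\rho$ (Bakry, Gentil and Ledoux, 2014, Ch.~5). The Gibbs inequality
\begin{equation}\label{eq:gibbs}
\avg{g}_\mu\le\KL{\mu}{\nu}+\log\avg{\exp g}_\nu,
\end{equation}
applied to multiples of $g$, yields $|\err{g}|\le\sigma(g)\sqrt{2D}$. Define
\[
\epsilon=\sup_{t\le t_f}\max\big(\|\nabla r\|_\infty/\sqrt\rho,\ \sigma(r^\circ)/\rho\big),
\]
and put $\zeta=\sqrt{2D}$. Then $|G-\zeta^2/2|\le\epsilon\zeta$. Equations \ref{eq:identity} and \ref{eq:lsi} and Young's inequality give $\dot G\le\rho(-\zeta^2/2+\epsilon^2/2+\epsilon\zeta)$. Hence
\[
\dot G+\tfrac\rho2G\le\rho\big(-\tfrac14\zeta^2+\tfrac32\epsilon\zeta+\tfrac12\epsilon^2\big)\le\tfrac{11}4\rho\,\epsilon^2 .
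\]
As $G(0)\le0$, we have $G\le11\epsilon^2/2$ throughout. This implies $(\zeta-\epsilon)^2\le12\epsilon^2$, and so $D\le10\epsilon^2$.

Call a sequence of spaces $V_N$ \emph{complete} if for each $g\in C_c^\infty(X)$ there are $g_N\in V_N$ with $g_N\to g$ and $\nabla g_N\to\nabla g$ uniformly. Fourier modes on $\mathbb{T}^n$ and Hermite functions on $\mathbb{R}^n$ are examples. We have proved part (i) of the following, and Appendix B deduces the rest.

\medskip\noindent\textbf{Result 1.} \emph{(i) If Eq.~\ref{eq:lsi} holds on $[0,t_f]$, then for any observables and any curve $v$ in $V$,}
\begin{equation}\label{eq:main}
\sup_{t\le t_f}\KL{\ph}{p}\le10\,\epsilon^2 .
\end{equation}
\emph{(ii) Along any complete sequence, and without assuming Eq.~\ref{eq:lsi}, the errors $D$, $\hat A-A$, $\hat W-W$ and $\hat\Sigma-\Sigma$ tend to zero uniformly on bounded time intervals. On $\mathbb{T}^n$ with bounded driving, $D$ and $\hat A-A$ do so uniformly on $[0,\infty)$.}

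\noindent\emph{(iii) If $p_0$ is only assumed to have finite free energy, then along any complete sequence $\|\ph-p\|_{L^1}\to0$ uniformly on bounded time intervals.}

\subsection{Non-conservative forces and variable mobility}
On $\mathbb{T}^n$ the derivation does not need detailed balance. Let $\pd_tp=-\nabla\cdot(p\nu)$ with $\nu=b-\mathsf{B}\nabla\log p$, where $b$ and the symmetric matrix $\mathsf{B}$ are bounded with all their derivatives and $\mathsf{B}$ is uniformly positive definite. The closure is $\int v\,\pd_t\ph\,\diff x=\avgph{(\nu-\mathsf{B}\nabla\theta)\cdot\nabla v}$, and $e=0$ gives the maximum entropy closure. Now $\avgph{\pd_t\log p}=\avgph{\nu\cdot\nabla\theta}$, and the steps above give
\[
\ddt G=-\avgph{\nabla\theta\cdot\mathsf{B}\nabla(\theta+r)}+\err{\pd_tr+\nu\cdot\nabla r}.
\]
Young's inequality bounds $\diff\hat A/\diff t$ from above, so the torus part of Appendix A applies. Equation \ref{eq:main} then holds for all time, with $r^\circ=\pd_tr+\nu\cdot\nabla r$ and gradients measured in the metric $\mathsf{B}$. For this closure in continuous time, the finite horizon and the small-oscillation condition on $\mathsf{B}$ in Bal et al.\ (2026) are therefore not needed.

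\section{An information theoretic optimality}
Following Bronstein and Koeppl (2018), LPR interpret the closure as minimizing the KL divergence at each instant. That argument replaces $p$ by $\ph$ in the stationarity condition, so it does not estimate the error. We now give a precise version of the claim.

Take $X=\mathbb{T}^n$ with bounded driving, and let $V$ consist of the trigonometric polynomials of degree at most $K$ in each variable. Let $\mathcal{Q}_t$ be the quasi-equilibrium family at time $t$, and let $q\in\mathcal{Q}_t$ have the same averages of the observables as $p$. For $\mu\in\mathcal{Q}_t$ we have $\log(q/\mu)\in V$, and hence
\begin{equation}\label{eq:pyth}
\KL{p}{\mu}=E_K(t)+\KL{q}{\mu},\qquad E_K(t)\equiv\KL{p}{q}.
\end{equation}
So $E_K$ is the error of the best fit, which can only be found by knowing $p$. The excess error $\KL{q}{\ph}$ comes from the drift of the resolved moments. Diffusion does not couple resolved and unresolved modes, and the force couples them mainly near the cutoff, where relaxation takes a time of order $K^{-2}$. Appendix C turns this observation into the following statement, in which $O(K^{-\infty})$ means $O(K^{-s})$ for every $s$.

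\medskip\noindent\textbf{Result 2.} \emph{There are $C$ and $K_0$, depending only on $e$ and $p_0$, such that for all $K\ge K_0$ and $t\ge0$,}
\begin{equation}\label{eq:opt}
E_K(t)\le\KL{p_t}{\ph_t}\le E_K(t)+\frac{C}{K^2}\sup_{s\le t}E_K(s).
\end{equation}
\emph{Moreover $\sup_{t\ge0}E_K(t)=O(K^{-\infty})$, and with the arguments of the divergence exchanged,}
\begin{equation}\label{eq:opt2}
\sup_{s\le t}\KL{\ph_s}{p_s}\le\Big(1+\frac{C}{K^2}\Big)\sup_{s\le t}\inf_{\mu\in\mathcal{Q}_s}\KL{\mu}{p_s}.
\end{equation}

No other evolution law for these internal variables, thermodynamically consistent or not, can improve on the largest error by more than this factor. The proof also covers the two other schemes that LPR implement, in which the energy is left out of the density. Their moment closure satisfies Result 2 relative to its own family. Their gradient flow variant has $D=O(K^{-\infty})$ uniformly in time.

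\section{Examples with many particles}
A full Fourier basis has $(2K+1)^n$ elements, which is of no use for a macroscopic body. We now show that local observables suffice.

Place $n=L^d$ particles $x_i\in\mathbb{T}$ on the lattice $(\mathbb{Z}/L\mathbb{Z})^d$, with $|i-j|$ the periodic maximum distance. Let
\[
e=\sum_ie_i(x,t),\qquad\log p_0=\text{const}+\sum_ig_i(x),
\]
where $e_i$ and $g_i$ depend only on the $x_j$ with $|j-i|\le R$, and $R\ge1$. Fix $t_f<\infty$. Suppose that for each $k\ge0$, the $x$-derivatives of order $k$ of $e_i$, $\pd_te_i$ and $g_i$ are bounded by $B_k$ on $[0,t_f]$. The $B_k$ need not be small. Planar rotors in a rotating field, at any temperature, are an example. We speak of an \emph{open chain} if $d=1$ and each $e_i$ and $g_i$ depends only on an interval of at most $2R+1$ sites in $\{1,\dots,n\}$.

For $20R\le\ell\le L$, let $V$ be spanned by the real and imaginary parts of the modes $\exp(2\pi\mathrm{i}\,k\cdot x)$ for which all $|k_j|\le K$ and $\{j:k_j\ne0\}$ lies in a cube of side $\ell$. Then $N\le n(2K+1)^{\ell^d}$. We measure the error per particle by
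\[
\mathcal{E}=\frac1n\sup_{t\le t_f}\Big(\KL{\ph}{p}+|\hat A-A|+|\hat W-W|+|\hat\Sigma-\Sigma|\Big).
\]

Result 1 cannot be applied directly. At low temperature $\rho$ may vanish as $n$ grows, and $\log p$ can lose its local character in finite time (van Enter and Ruszel, 2009). Instead, we use Eq.~\ref{eq:compare} to compare the closure with a system cut into independent boxes, whose log density is local by construction. A Feynman--Kac formula shows that the cut changes $\log p$ only by a surface term, at every configuration. The details are in Appendix D, and chains are treated in Appendix E.

\medskip\noindent\textbf{Result 3.} \emph{There are $C,c>0$, depending only on $d$, $R$, $t_f$ and the $B_k$, such that:}

\noindent\emph{(i) In any dimension, $\mathcal{E}\le C/\ell$ whenever $K\ge\ell^{d+1}$.}

\noindent\emph{(ii) For an open chain, $\mathcal{E}\le C(\exp(-c\ell)+1/K)$ for every $K\ge1$.}

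\noindent\emph{(iii) If $e$ and $p_0$ are invariant under lattice translations, then $\ph$ is the solution of a closure with at most $(2K+1)^{\ell^d}$ observables, whatever the value of $n$.}

\medskip
Part (iii) follows from uniqueness. The space $V$ is translation invariant, so $\ph$ and $\hat a$ are invariant as well. Then $\hat a$ lies in the span of the lattice sums of the modes, and $\ph$ solves Eq.~\ref{eq:closure} on that subspace.

Consequently, for a homogeneous system and any $\delta>0$, one finite list of extensive observables gives a gradient flow model that is accurate to $\delta$ per particle for all large $n$. For an open chain with arbitrary inhomogeneity, part (ii) shows that $n\exp(C\log^2(1/\delta))$ variables suffice for small $\delta$.

\section{Conclusion}
We have proved that the quasi-equilibrium closure of Langevin dynamics converges to the true density and to its thermodynamics. On a torus with Fourier observables, its error is asymptotically the smallest possible for all time. On a lattice, the number of internal variables needed for a given accuracy per particle grows at most linearly with the size of the system, at any temperature.

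Some questions remain open. The constants in Result 3 grow with $t_f$ and with the strength of the interactions, and we do not know whether the rate $1/\ell$ is sharp for $d\ge2$. The result counts variables and does not bound the cost of computing the Gibbs averages in Eq.~\ref{eq:closure}. We have not analyzed time discretization or the operator method of LPR.

\appendix
\section*{Appendices}
\section{Regularity of the true solution and existence of the closure}
\paragraph{The true solution.} Equation \ref{eq:fp} is equivalent to
\begin{equation}\label{eq:hj}
\pd_ta=\Delta a+|\nabla a|^2-\nabla e\cdot\nabla a+\pd_te .
\end{equation}
The equation for $\exp(a)$ is linear, and the Feynman--Kac formula gives
\[
a(x,t)=\log\mathbb{E}\exp\Big(a_0(Y_t)+\int_0^t\pd_te(Y_s,t-s)\,\diff s\Big),
\]
where $\diff Y_s=-\nabla e(Y_s,t-s)\,\diff s+\sqrt2\,\diff w_s$ and $Y_0=x$. By Gr\"onwall's inequality, the first two $x$-derivatives of $Y_s$, and hence of the exponent, have deterministic bounds. So $\nabla a$ and $\nabla^2a$ are bounded on $[0,t_f]$, and Eq.~\ref{eq:hj} gives $|a|+|\pd_ta|\le C(1+|x|)$. On $\mathbb{R}^n$, both $p$ and $\ph$ therefore have Gaussian tails.

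On $\mathbb{T}^n$ with bounded driving, the parabolic Harnack inequality gives $\sup p(\cdot,t)\le C\inf p(\cdot,t+1)$ for $t\ge1$. Since the mass is one, $p$ is bounded above and away from zero for all time. Schauder estimates then bound each derivative of $p$ and $a$ uniformly in time (Lieberman, 1996). By the Holley--Stroock lemma, a density on $\mathbb{T}^n$ with such two-sided bounds satisfies Eq.~\ref{eq:lsi}, with $\rho$ depending only on those bounds.

\paragraph{The closure.} The function $f$ is finite for every $\alpha$. Hence $\alpha\mapsto\avgph{\phi}$ is a diffeomorphism onto the interior of the convex hull of $\phi(X)$ (Barndorff-Nielsen, 1978, Ch.~9). If $\avg{\phi}_{p_0}$ were on the boundary, some non-constant $v\in V$ would equal its maximum $p_0$-almost surely, which we have excluded. So $\ph_0$ exists and is unique. The covariance of $\phi$ is positive definite, so Eq.~\ref{eq:closure} is a smooth ordinary differential equation for $\alpha$. It remains to exclude blow-up.

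Let $\peq=\exp(-e)/Z(t)$, so that $\KL{\ph}{\peq}=\hat A+\log Z$. Equation \ref{eq:balance} with $v=0$ and Eq.~\ref{eq:gibbs} give $\diff\hat A/\diff t\le\avgph{\pd_te}\le\hat A+C$. Also $\hat A(0)\le A(0)$ by Eq.~\ref{eq:init}. Therefore, on $[0,t_f]$,
\begin{equation}\label{eq:apriori}
\KL{\ph}{\peq}\le C,\qquad\avgph{|x|^2}\le C,
\end{equation}
with $C$ independent of $V$. The second bound, needed only on $\mathbb{R}^n$, follows from the first by Eq.~\ref{eq:gibbs}.

Suppose that $|\alpha(t_k)|\to\infty$ and $\alpha(t_k)/|\alpha(t_k)|\to\omega$ along a bounded sequence of times. Almost every $x$ fails to maximize $\omega\cdot\phi$. For such an $x$, there is a ball on which $\omega\cdot\phi$ exceeds $\omega\cdot\phi(x)$ by a fixed amount, so $h_k\equiv\ph/\peq|_{t_k}\to0$ at $x$. By dominated convergence, the $\ph$-mass of $\{h_k\le M\}$ tends to zero for each $M$. By Eq.~\ref{eq:apriori}, the mass of $\{h_k>M\}$ is at most $(C+1)/\log M$. For large $M$ this contradicts normalization.

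\section{Proof that the closure converges for complete observables}
Fix $t_f<\infty$, $\gamma\in(0,1)$ and $M\ge1$. Let $\chi_M(x)=\chi(x/M)$, where $\chi\in C_c^\infty$ equals one on the unit ball. Expand $\chi_Ma$ in a Fourier series on a cube containing its support, truncate the series, and multiply by a second cutoff. This gives a finite sum $\sum_kc_k(t)g_k(x)$, with $g_k\in C_c^\infty$, that approximates $\chi_Ma$, its gradient and its time derivative to within $\gamma$ on $X\times[0,t_f]$. Define $v$ by replacing each $g_k$ with its approximation in $V_N$. For large $N$, the bounds of Appendix A give
\[
|r|+|r^\circ|+|\nabla r|^2\le C\gamma+C(1+|x|)\mathbf{1}_{|x|\ge M},
\]
with $C$ independent of $M$, $\gamma$ and $N$. By Eq.~\ref{eq:apriori}, the average of the right side under $\ph$ or $p$ is at most $C(\gamma+1/M)$. Equation \ref{eq:linear} now shows that $\sup_{t\le t_f}D\to0$. Pinsker's inequality and Eq.~\ref{eq:apriori} then give $\err{a}\to0$ and $\err{\pd_te}\to0$ uniformly, since these functions grow at most linearly. Equation \ref{eq:thermo} gives the remaining limits.

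On $\mathbb{T}^n$ no cutoffs are needed. With bounded driving, the Fourier truncation is accurate uniformly on $[0,\infty)$, and the $c_k$ and $\dot c_k$ are bounded. Hence $\epsilon\to0$ with $t_f=\infty$, and Eq.~\ref{eq:main} completes part (ii).

For part (iii), the existence of $\ph$ and Eqs.~\ref{eq:init} and \ref{eq:apriori} used only that $p_0$ has finite free energy. The Donsker--Varadhan formula states that $\KL{p_0}{\peq}$ is the supremum of $\avg{g}_{p_0}-\log\avg{\exp g}_{\peq}$ over $g\in C_c^\infty$. So for any $\delta>0$ there is $p_0'\propto\exp(g-e)$ with $\KL{p_0}{p_0'}\le\delta$. Repeat the argument above with the solution $p'$ of Eq.~\ref{eq:fp} started from $p_0'$. The only change is that now
\[
G(0)\le F_v(p_0)-F_v(p_0')\le\delta+\avg{r}_{p_0}-\avg{r}_{p_0'} .
\]
We obtain $\limsup_N\sup_{t\le t_f}\KL{\ph}{p'}\le\delta$. Since Eq.~\ref{eq:fp} contracts $L^1$, Pinsker's inequality gives $\limsup_N\sup_{t\le t_f}\|\ph-p\|_{L^1}\le2\sqrt{2\delta}$.

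\section{Proof that the Fourier closure is asymptotically optimal}
Let $\Pi$ be the orthogonal projection of $L^2(\mathbb{T}^n)$ onto $V$, and write $\|\cdot\|$ for the $L^2$ norm. With $\kappa=(2K+1)^{n/2}$, we have $\|v\|_\infty\le\kappa\|v\|$ on $V$. All constants below are independent of $t$ and $K$.

\paragraph{Stability of moment matching.} This step follows Barron and Sheu (1991). Let $\mu\in\mathcal{Q}_t$ satisfy $m\le\mu\le1/m$, and let $y\in V$ have mean zero and $\kappa\|y\|\le m/12$. We claim that there is a unique $\mu'\in\mathcal{Q}_t$ with $\Pi(\mu'-\mu)=y$, and that
\begin{equation}\label{eq:static}
\|\log(\mu'/\mu)\|\le C_m\|y\|,\qquad\|\log(\mu'/\mu)\|_\infty\le C_m\kappa\|y\| .
\end{equation}
Uniqueness was shown in Appendix A, and we may assume $y\ne0$. On the mean zero elements of $V$, consider the convex function $\Psi(w)=\log\avg{\exp w}_\mu-\avg{w}_\mu-\int yw\,\diff x$. If $\|w\|=6\|y\|/m$, then $\|w\|_\infty\le1/2$. The densities proportional to $\mu\exp(sw)$, $0\le s\le1$, then exceed $m\exp(-1)$. Taylor's formula gives
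\[
\Psi(w)\ge\tfrac12m\exp(-1)\|w\|^2-\|y\|\|w\|>0=\Psi(0).
\]
So $\Psi$ has a minimizer $w$ inside this sphere. Stationarity says that $\mu'\propto\mu\exp(w)$ has the required moments, and Eq.~\ref{eq:static} follows.

We also use that if $\vartheta=\log(\mu'/\mu)$ is uniformly small, then
\begin{equation}\label{eq:quad}
\KL{\mu}{\mu'}\ \text{and}\ \KL{\mu'}{\mu}\ \text{both equal}\ \tfrac12\avg{\vartheta^2}_\mu\big(1+O(\|\vartheta\|_\infty)\big).
\end{equation}
Indeed, they are the $\mu$-averages of $\exp\vartheta-1-\vartheta$ and $(\vartheta-1)\exp\vartheta+1$.

By Appendix A, the density $\mu\propto\exp(\Pi a-e)$ satisfies $\|\log(\mu/p)\|_\infty=O(K^{-\infty})$. Applying Eq.~\ref{eq:static} with $y=\Pi(p-\mu)$ gives $\|\log(q/p)\|_\infty=O(K^{-\infty})$. Hence $E_K=O(K^{-\infty})$ and $\|p-q\|^2\le CE_K$.

\paragraph{Drift of the moments.} Let $z=\ph-p$ and $y=\Pi z=\Pi(\ph-q)$. Equation \ref{eq:closure} says that $\Pi(\pd_t-\fL)z=0$. Since $\Pi$ commutes with derivatives,
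\[
\pd_ty=\fL y+\nabla\cdot j,\qquad j=\Pi(z\nabla e)-y\nabla e,\qquad y(0)=0 .
\]
For a smooth vector field $\xi$,
\[
\Big|\int j\cdot\xi\,\diff x\Big|=\Big|\int z\big((1-\Pi)(\nabla e\cdot\xi)-\nabla e\cdot(1-\Pi)\xi\big)\diff x\Big|\le C\|z\|\min\big(\|\xi\|,K^{-2}\|\xi\|_{H^2}\big).
\]
Let $\psi$ solve $\pd_s\psi+\fL^\dagger\psi=0$ for $s<t$, with $\|\psi(t)\|=1$, and put $\tau=t-s$. Then
\[
\|\nabla\psi(s)\|\le C\tau^{-1/2}\exp(-c\tau),\qquad\|\nabla\psi(s)\|_{H^2}\le C\tau^{-3/2}\exp(-c\tau).
\]
For $\tau\le1$ these are the standard parabolic smoothing estimates. For larger $\tau$, they follow by smoothing over the last unit of time, because the variance of $\psi$ decays exponentially in $\tau$. That decay comes from $\frac{\diff}{\diff s}\text{Var}_p(\psi)=2\avg{|\nabla\psi|^2}_p\ge2\rho\,\text{Var}_p(\psi)$, where the Poincar\'e inequality follows from Eq.~\ref{eq:lsi}. As $\int\psi(t)y(t)\,\diff x=-\int_0^t\!\int j\cdot\nabla\psi\,\diff x\,\diff s$, we conclude that
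\begin{equation}\label{eq:drift}
\|y(t)\|\le C\sup_{s\le t}\|z\|\int_0^\infty\min(\tau^{-1/2},K^{-2}\tau^{-3/2})\,\diff\tau\le\frac CK\sup_{s\le t}\|z\| .
\end{equation}

\paragraph{Closing the estimate.} Take $K$ large, and consider the maximal interval $[0,t_*)$ on which $\kappa\|y\|\le1/K$. There Eq.~\ref{eq:static} applies with $\mu=q$ and $\mu'=\ph$, and gives $\|z\|\le\|p-q\|+C\|y\|$. Inserting this in Eq.~\ref{eq:drift} and absorbing the last term,
\[
\|y(t)\|^2\le CK^{-2}\sup_{s\le t}E_K(s).
\]
Thus $\kappa\|y\|=O(K^{-\infty})$, and $t_*=\infty$ by continuity. Equations \ref{eq:static} and \ref{eq:quad} give $\KL{q}{\ph}\le C\|y\|^2$, and Eq.~\ref{eq:pyth} proves Eq.~\ref{eq:opt}.

For Eq.~\ref{eq:opt2}, note first that $\|\log(\ph/p)\|_\infty=O(K^{-\infty})$. By Eq.~\ref{eq:quad}, the two divergences between $\ph$ and $p$ agree up to a factor $1+O(K^{-\infty})$. In the infimum we need only consider $\mu$ with $\KL{\mu}{p}\le\KL{q}{p}$. For these, Pinsker's inequality gives $\|\Pi(\mu-q)\|\le\kappa\|\mu-p\|_{L^1}=O(K^{-\infty})$. Equations \ref{eq:static}, \ref{eq:quad} and \ref{eq:pyth} then give $\KL{\mu}{p}\ge(1-O(K^{-\infty}))E_K$, which proves Eq.~\ref{eq:opt2}.

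\paragraph{Families without the energy.} For $\ph=\exp(\alpha\cdot\phi-f)$ with the moment closure dynamics, the proof is the same, starting from $\mu\propto\exp(\Pi\log p)$. The bound on $y$ keeps $\alpha$ bounded, so the solution exists for all time. The gradient flow variant of LPR adds $\avgph{\nabla e^\perp\cdot\nabla v}$ to $\avgph{\fL^\dagger v}$ in the moment equations. Here $e^\perp=(1-P)(1-\Pi)e$, where $P$ is the orthogonal projection of $L^2(\ph)$ onto $V$. On $[0,t_*)$, Bernstein's inequality gives
\[
\|\nabla e^\perp\|\le\|\nabla(1-\Pi)e\|+CK\|(1-\Pi)e\|=O(K^{-\infty}).
\]
The flux $j$ gains the term $-\Pi(\ph\nabla e^\perp)$, which adds $O(K^{-\infty})$ to Eq.~\ref{eq:drift}. Again $t_*=\infty$, and $D=O(K^{-\infty})$.

\section{Proof of the lattice estimate at any temperature}
Here and in Appendix E, constants depend only on $d$, $R$, $t_f$ and the $B_k$. Let $m=\lfloor\ell/2\rfloor$, $\pd_j=\pd_{x_j}$ and $|g|_1=\sum_j\|\pd_jg\|_\infty$. The Jackson kernel is a probability density on $\mathbb{T}$ that is a trigonometric polynomial of degree at most $K$ and has first absolute moment at most $C/K$ (DeVore and Lorentz, 1993, Ch.~7). Let $J$ be convolution with this kernel in every variable. Then $J$ commutes with derivatives, maps functions of a cube of side $\ell$ into $V$, and satisfies
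\begin{equation}\label{eq:jackson}
\|g-Jg\|_\infty\le\frac CK|g|_1,\qquad\|J(gh)-gJh\|_\infty\le\frac CK|g|_1\|h\|_\infty .
\end{equation}

\paragraph{Path representation.} We use the description of the dynamics as a Gibbs measure on paths (see Dereudre and R\oe lly, 2005). The function $p\exp(e/2)$ solves the heat equation with potential $U=\frac12\Delta e-\frac14|\nabla e|^2+\frac12\pd_te$. With $\omega=\sqrt2\,w$, this gives $p(x,t)=\mathbb{E}\exp H$, where
\begin{equation}\label{eq:fk}
H=-\tfrac12e(x,t)+\big(\log p_0+\tfrac12e(\cdot,0)\big)(x+\omega_t)+\int_0^tU(x+\omega_s,t-s)\,\diff s .
\end{equation}
Up to a constant, $H$ is a sum of terms $H_i$ that depend only on the $(x_j,\omega_j)$ with $|j-i|\le2R$. These terms and their $x$-derivatives are bounded uniformly in $\omega$. An $x$-derivative of $\log p$ is a finite sum of joint cumulants of derivatives of $H$, under the law of $\omega$ tilted by $\exp H$. Hence each $x$-derivative of $\log p$ of a fixed positive order is bounded by a constant.

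\paragraph{The density of states.} Partition the lattice into boxes with sides between $m/3$ and $m$. Delete every $e_i$ and $g_i$ whose range meets more than one box. At most $Cn/m$ terms are deleted. Call the resulting energy $e'$, the normalized initial density $p_0'$, and the solution $p'$. The exponents in Eq.~\ref{eq:fk} for $p$ and $p'$ differ by at most $Cn/m$ for every $x$ and $\omega$. Therefore
\begin{equation}\label{eq:cut}
\|\log(p/p')\|_\infty\le Cn/m,\qquad\text{and also}\qquad|\nabla(e-e')|^2\le Cn/m .
\end{equation}
The density $p'$ is a product over boxes. So $a'=e+\log p'$ is a sum of functions of cubes of side $m$, and $v=Ja'$ lies in $V$. The derivative bounds above apply to $p'$, and mixed derivatives of $\log p'$ between different boxes vanish. Using Eq.~\ref{eq:hj} for $(e',p')$ to express the time derivative, we get
\[
\|\pd_ja'\|_\infty\le C,\qquad|\pd_ja'|_1\le Cm^d,\qquad\|\pd_j\pd_ta'\|_\infty\le Cm^d .
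\]
Since $K\ge m^{d+1}$, Eq.~\ref{eq:jackson} shows that $r=a'-v$ satisfies
\[
\|r\|_\infty+\|\pd_tr\|_\infty\le Cn/m,\qquad\|\pd_jr\|_\infty\le C/m .
\]
Equation \ref{eq:compare} and Young's inequality now give
\[
\ddt F_v(\ph)\le\avgph{\tfrac14|\nabla(r+e-e')|^2+\pd_tr-\nabla a'\cdot\nabla r}\le Cn/m .
\]
Initially, $F_v(\ph_0)\le F_v(p_0)=\KL{p_0}{p_0'}+\avg{r}_{p_0}\le Cn/m$. Thus $\KL{\ph}{p'}=F_v(\ph)-\avgph{r}\le Cn/m$ on $[0,t_f]$. The pointwise bound in Eq.~\ref{eq:cut} then gives $D\le Cn/m$.

\paragraph{Local averages.} We claim that if $g$ depends only on a cube of side $m$, then for every $K\ge1$,
\begin{equation}\label{eq:local}
|\err{g}|\le C\big(K^{-1}+\exp(-\ell/8)\big)|g|_1 .
\end{equation}
Center this cube in a cube $Q$ of side $\ell$, and let $\tilde e$ be the sum of the $e_i$ whose range lies in $Q$. Let $\tilde x$ solve Eq.~\ref{eq:sde} with energy $\tilde e$, and put $\psi(x,s)=\mathbb{E}[g(\tilde x_t)\,|\,\tilde x_s=x]$. This function depends only on the sites in $Q$. The Hessian of $\tilde e$ has bounded entries and range $2R$. Gr\"onwall's inequality for $\max_i\exp(|i-j|)\,|\pd\tilde x_{t,i}/\pd x_j|$ therefore gives
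\[
\|\pd_j\psi\|_\infty\le C\sum_i\exp(-|i-j|)\|\pd_ig\|_\infty .
\]
The function $J\psi$ lies in $V$ and satisfies
\[
(\pd_s+\fL^\dagger)J\psi=\sum_j\big(J(\pd_j\tilde e\,\pd_j\psi)-\pd_j\tilde e\,J\pd_j\psi\big)-\nabla(e-\tilde e)\cdot J\nabla\psi .
\]
By Eq.~\ref{eq:jackson}, the sum is at most $C|g|_1/K$. The last term involves only sites of $Q$ within $2R$ of its complement. These are at distance at least $\ell/4-2R$ from the sites on which $g$ depends, so that term is at most $C\exp(-\ell/8)|g|_1$. By Eqs.~\ref{eq:fp} and \ref{eq:closure}, $\frac{\diff}{\diff s}\err{J\psi}=\err{(\pd_s+\fL^\dagger)J\psi}$, and $\err{J\psi}=0$ at $s=0$. Integrating up to $s=t$ and using Eq.~\ref{eq:jackson} to replace $Jg$ by $g$ proves Eq.~\ref{eq:local}.

\paragraph{Thermodynamic quantities.} Apply Eq.~\ref{eq:local} to the local terms of $a'$ and $\pd_te$, whose seminorms add up to at most $Cn$. This bounds $|\err{a'}|$ and $|\hat W-W|$ by $Cn/\ell$. Finally,
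\[
\hat A-A=\KL{\ph}{p'}-\KL{p}{p'}+\err{a'},
\]
and each term is $O(n/\ell)$. The free energy balance gives the same bound for $\hat\Sigma-\Sigma$.

\section{Proof of the exponential estimate for chains}
\paragraph{Decay of mixed derivatives.} Group the sites into consecutive cells of length $4R$. Each term of $H$ in Eq.~\ref{eq:fk} then involves at most two adjacent cells. Under the tilted law, the paths in successive cells form a Markov chain. The interaction between adjacent cells is bounded, so the transition densities with respect to Wiener measure are bounded below by a positive constant. By Doeblin's argument, bounded functions of two half-lines a distance $h$ apart have covariance $O(\exp(-ch))$.

Let $S$ be a list of between one and five sites, and let $\pd_S$ be the corresponding derivative. If $S$ has a large diameter, it has a gap of length at least $\text{diam}(S)/4$. Each non-vanishing derivative of $H$ in the cumulant expansion of $\pd_S\log p$ depends on paths on one side of this gap. A joint cumulant is a polynomial in moments that vanishes when the moments factorize across the gap, and here they do so up to an exponentially small error. Hence
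\[
|\pd_Sa|\le C\exp(-c\,\text{diam}\,S).
\]
Apart from $\pd_te$, the right side of Eq.~\ref{eq:hj} is $\sum_k(\pd_k^2a+(\pd_ka)^2-\pd_ke\,\pd_ka)$. For $S$ of at most three sites, $\pd_S$ of the $k$th term is $O(\exp(-c\max_{i\in S}|i-k|))$. Summing over $k$ shows that $\pd_S\pd_ta$ decays in the same way, with a smaller $c$.

\paragraph{Local expansion.} Let $a_{[i,j]}$ denote $a$ with all coordinates outside $[i,j]$ set to zero, so that an empty interval gives $a(0,t)$. Define
\[
a_{jj}=a_{[j,j]}-a(0,t),\qquad a_{ij}=a_{[i,j]}-a_{[i+1,j]}-a_{[i,j-1]}+a_{[i+1,j-1]}\quad(i<j).
\]
By telescoping, $a=a(0,t)+\sum_{i\le j}a_{ij}$. The term $a_{ij}$ depends only on the sites in $[i,j]$. For $i<j$ it is an integral of $\pd_i\pd_ja$ over $[0,x_i]\times[0,x_j]$. So $a_{ij}$, its first two $x$-derivatives, $\pd_ta_{ij}$ and the first $x$-derivatives of $\pd_ta_{ij}$ are all $O(\exp(-c(j-i)))$.

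Take $v=a(0,t)+\sum_{0\le j-i<m}Ja_{ij}\in V$, and let $\delta=\exp(-c\ell)+1/K$ with $c$ decreased as needed. Summing the omitted terms and using Eq.~\ref{eq:jackson} for the others, we find that $r=a-v$ satisfies
\[
\|r\|_\infty+\|\pd_tr\|_\infty\le Cn\delta,\qquad\|\pd_kr\|_\infty\le C\delta .
\]
Since $|\pd_ka|\le C$, Eq.~\ref{eq:linear} gives $D\le Cn\delta$. Equation \ref{eq:local} gives $|\err{v}|+|\err{\pd_te}|\le Cn\delta$. As $\err{a}=\err{r}+\err{v}$, Eq.~\ref{eq:thermo} completes the proof.

\section*{References}
\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Bakry, D., Gentil, I. and Ledoux, M. (2014). \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer.
\item Bal, G., Ma, S., Zhang, S. and Zhang, Z. (2026). Convergence analysis of a recursive polynomial chaos moment closure for stochastic differential equations on the torus. arXiv:2612.30245.
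\item Barndorff-Nielsen, O. (1978). \emph{Information and Exponential Families in Statistical Theory}. Wiley.
\item Barron, A. R. and Sheu, C.-H. (1991). Approximation of density functions by sequences of exponential families. \emph{Ann. Statist.} 19, 1347.
\item Braukhoff, M., Perugia, I. and Stocker, P. (2020). An entropy structure preserving space-time formulation for cross-diffusion systems. arXiv:2006.13069.
\item Brigo, D. and Pistone, G. (2016). Optimal approximations of the Fokker--Planck--Kolmogorov equation: projection, maximum likelihood eigenfunctions and Galerkin methods. arXiv:1603.04348.
\item Bronstein, L. and Koeppl, H. (2018). A variational approach to moment-closure approximations for the kinetics of biomolecular reaction networks. \emph{J. Chem. Phys.} 148, 014105.
\item Dereudre, D. and R\oe lly, S. (2005). Propagation of Gibbsianness for infinite-dimensional gradient Brownian diffusions. \emph{J. Stat. Phys.} 121, 511.
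\item DeVore, R. A. and Lorentz, G. G. (1993). \emph{Constructive Approximation}. Springer.
\item van Enter, A. C. D. and Ruszel, W. M. (2009). Gibbsianness versus non-Gibbsianness of time-evolved planar rotor models. \emph{Stochastic Process. Appl.} 119, 1866.
\item Gorban, A. N., Karlin, I. V. and Zinovyev, A. Yu. (2004). Constructive methods of invariant manifolds for kinetic problems. \emph{Phys. Rep.} 396, 197.
\item Grmela, M. and \"Ottinger, H. C. (1997). Dynamics and thermodynamics of complex fluids. I. \emph{Phys. Rev. E} 56, 6620.
\item Khoo, Y., Li, B., Wang, Y. and Yang, S. (2026). Learning observable propagation with sparse local moments. arXiv:2611.18448.
\item Lacker, D. (2023). Independent projections of diffusions. arXiv:2309.13332.
\item Leadbetter, T., Purohit, P. K. and Reina, C. (2023). A statistical mechanics framework for constructing non-equilibrium thermodynamic models. arXiv:2309.07112.
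\item Leadbetter, T., Purohit, P. K. and Reina, C. (2025). On a structure preserving closure of Langevin dynamics. arXiv:2506.08156.
\item Lieberman, G. M. (1996). \emph{Second Order Parabolic Differential Equations}. World Scientific.
\item Liu, S., Li, W., Zha, H. and Zhou, H. (2020). Neural parametric Fokker--Planck equations. arXiv:2002.11309.
\item Maugin, G. A. and Muschik, W. (1994). Thermodynamics with internal variables. Part I. \emph{J. Non-Equilib. Thermodyn.} 19, 217.
\item Yau, H.-T. (1991). Relative entropy and hydrodynamics of Ginzburg--Landau models. \emph{Lett. Math. Phys.} 22, 63.
\end{list}
\end{document}
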